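\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definitionA}{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Tr}{Tr}

\title[Duality and Kaplansky's fifth conjecture]{Semisimple Hopf algebras in positive characteristic: duality and Kaplansky's fifth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Kaplansky's fifth conjecture, which asserts that the antipode of a semisimple Hopf algebra $H$ is an involution. In characteristic $p$ the known general results require $p$ to be exponentially large in $\dim H$. We prove the conjecture, with no lower bound on $p$, whenever $H^\ast$ is unimodular and $\dim H$ is odd or prime to $p$. When $\dim H$ is prime to $p$ we show that $H^\ast$, the Drinfeld double, and all categorical duals of $\rep(H)$ are then semisimple. We also prove that $H^\ast$ is automatically unimodular under a congruence condition on $p$ and $\dim H$. As a result, in every characteristic, the conjecture holds for all semisimple Hopf algebras in an infinite set of dimensions with arbitrarily many prime factors. The general case remains open.
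\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Throughout, $H$ is a Hopf algebra over $k$ of finite dimension $n$, with antipode $S$. Our subject is the fifth problem on Kaplansky's list of 1975~\cite{kap}.

\begin{conjecture}[Kaplansky]\label{conj:kap}
If $H$ is semisimple then $S^2=\id$.
\end{conjecture}

When $p\nmid n$ this is a question about duality. By results recalled in Section~\ref{sect:facts}, it is then equivalent to the following.

\begin{conjecture}[Semisimplicity under duality]\label{conj:dual}
If $H$ is semisimple and $p\nmid n$, then $H^\ast$ is semisimple.
\end{conjecture}

Larson and Radford proved both statements in characteristic $0$~\cite{lr1,lr2}. Sommerh\"auser proved them in very large characteristic~\cite{som}. Etingof and Gelaki lowered the bound to $p>n^{\varphi(n)/2}$, for $n>2$, where $\varphi$ is Euler's function~\cite{eg}. The bound arises because $\Tr(S^2)$ is the reduction of a nonzero cyclotomic integer, whose norm one can estimate. Even when $S^4=\id$, this argument needs $p>n$. In smaller characteristic the conjectures are known in special situations, for instance in prime dimension, where a full classification has recently been obtained~\cite{cyc}.

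We do not prove either conjecture in full. We prove Conjecture~\ref{conj:dual} for every $H$ with unimodular dual, and we prove both conjectures, with no further hypothesis on $H$, in a large class of dimensions. No lower bound on $p$ appears in these results.

\subsection{Description of main results}

We begin with duality.

\begin{theoremA}[\ref{thm:dual}]
Suppose that $H$ is semisimple and $H^\ast$ is unimodular. Then $H^\ast$ is semisimple if and only if $p\nmid n$. In this case the Drinfeld center of $\rep(H)$ is semisimple, as is the dual of $\rep(H)$ with respect to any indecomposable exact module category.
\end{theoremA}

The hypothesis on $H^\ast$ is necessary for its semisimplicity. It says that the distinguished grouplike element of $H$ is trivial, and so it holds whenever the group of grouplikes has trivial center. Our second result derives this hypothesis from arithmetic alone.

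\begin{definitionA}
We say $p$ is \emph{self-conjugate} modulo $N$ if $p^a\equiv-1\pmod N$ for some $a\geq1$. For a positive integer $m$, let $m'$ be the largest divisor of $m$ prime to $p$. Put $m^\ast=m'$ if $m'$ is odd, and $m^\ast=2m'$ if $m'$ is even.
\end{definitionA}

\begin{theoremA}[\ref{thm:unimod}]
Suppose that $H$ is semisimple and that $p$ or $n$ is odd. If $p$ is self-conjugate modulo $n^\ast$, then $H^\ast$ is unimodular and $S^4=\id$.
\end{theoremA}

Here $p$ may divide $n$. We combine the two theorems with an argument at the prime $2$ to obtain our main result.

\begin{theoremA}[\ref{thm:main}]
Suppose that $H$ is semisimple, and that $n$ is odd or prime to $p$. If $H^\ast$ is unimodular, or if $p$ is self-conjugate modulo $n^\ast$, then $S^2=\id$.
\end{theoremA}

\subsection{New cases of the conjecture}

By Theorem~\ref{thm:main}, Conjecture~\ref{conj:kap} holds for \emph{all} semisimple Hopf algebras of the following dimensions.
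\begin{itemize}
\item $n=\ell^b$, where $\ell$ is an odd prime and $p$ has even order modulo $\ell$.
\item $n$ is any product of powers of primes $\ell\equiv3\pmod 4$ modulo which $p$ is a quadratic non-residue. There are infinitely many such $\ell$ for each $p$.
\item $n$ is a power of $p$ times a number of either of the above types, and $p$ is odd.
\end{itemize}
In the first case $(\mathbb Z/\ell^b)^\times$ is cyclic, so a subgroup of even order contains $-1$. In the second, $p^{\varphi(\ell^b)/2}\equiv-1\pmod{\ell^b}$ for each prime power $\ell^b$ in $n$, and all of these exponents are odd. For example, in characteristic $3$ the conjecture holds in every dimension $3^a5^b$ and every dimension $3^a7^b19^c$.

\subsection{Method and related work}

We take one step, the descent to the duals, from Negron and Plavnik~\cite{np}. They compare a tensor category with its duals by way of the Drinfeld center, which maps onto each of them by a functor with exact adjoint. They observe that, in characteristic $p$, semisimplicity need not survive duality. Their example has dimension divisible by $p$, and Theorem~\ref{thm:dual} says that this is the only obstruction for Hopf algebras with unimodular dual.

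The integral of $H$ is a morphism between two objects of the center which are induced from the dual category. We apply the Frobenius map to this morphism twice. First we use it to produce a morphism in the opposite direction, which splits the unit off an induced object. Then we show, by counting orbits on large tensor powers of $H$, that the splitting idempotent is fixed by Frobenius. This forces the center to be semisimple, and semisimplicity descends to the duals as in~\cite{np}. The computations themselves are carried out inside $H$.

Several of our tools have a history. Rotation of invariant tensors was used by Kashina, Sommerh\"auser and Zhu to prove Cauchy's theorem for semisimple Hopf algebras in characteristic $0$~\cite{ksz}, generalizing McKay's argument for groups~\cite{mckay}. The Frobenius operation on traces is familiar from K\"ulshammer's work~\cite{kul}, and the functor $T$ below is the Brauer construction~\cite{broue}. A cyclic trace formula also underlies~\cite{cyc}. Proposition~\ref{prop:odd} is in a similar spirit, and we make no claim of priority for that step.

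\subsection{Organization}

Section~\ref{sect:back} collects background. We treat unimodularity in Section~\ref{sect:unimod} and duality in Section~\ref{sect:dual}. In Section~\ref{sect:kap} we prove the main theorem and describe the cases which remain.

\section{Background on integrals and the Drinfeld center}\label{sect:back}

\subsection{Conventions and standard facts}\label{sect:facts}

We write $\Delta(h)=h_1\ot h_2$, and $\Delta^{(r)}\colon H\to H^{\ot r}$ for the iterated coproduct. Elements of $H$ are often viewed as functionals on the algebra $H^\ast$. We write $\tau$ for $S^2$, and also for its transpose on $H^\ast$.

Suppose that $H$ is semisimple. By Maschke's theorem there is a unique left or right integral $\Lambda\in H$ with $\varepsilon(\Lambda)=1$. It is two-sided, idempotent, and fixed by $\tau$. For any nonzero integral $\lambda\in H^\ast$ we have $\lambda(\Lambda)\neq0$, and $H^\ast$ is semisimple if and only if $\lambda(1)\neq0$; see~\cite{mont}. We use the following further results.
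\begin{enumerate}
\item[(F1)] \cite{rad76,rad94} The distinguished grouplike $g\in H$ satisfies $S^4(h)=ghg^{-1}$ and
\begin{equation}\label{eq:rad}
\Lambda_2\ot\Lambda_1=\Lambda_1\ot S^2(\Lambda_2)g .
\end{equation}
It is central among the grouplikes, and $g=1$ if and only if $H^\ast$ is unimodular.
\item[(F2)] \cite{nz,mont} $H$ is free over any Hopf subalgebra, and any Hopf subalgebra is semisimple. So the order of $g$ divides $n$ and is prime to $p$.
\item[(F3)] \cite{lr1,lr2} $\Tr(S^2)$ is $n$ times the trace of $S^2$ on a certain subspace of $H^\ast$, and $\Tr(S^2)\neq0$ if and only if $H^\ast$ is semisimple.
\item[(F4)] \cite{eg} If $H^\ast$ is semisimple as well, then $S^2=\id$.
\end{enumerate}
The last two facts show that Conjectures~\ref{conj:kap} and~\ref{conj:dual} are equivalent for $p\nmid n$.

Finally, for any $H$ the map
\begin{equation}\label{eq:free}
H\ot H^{\ot(r-1)}\to H^{\ot r},\qquad h\ot x\mapsto\Delta^{(r)}(h)(1\ot x),
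\end{equation}
is bijective. Hence
\begin{equation}\label{eq:rank}
\dim\big(\Delta^{(r)}(h)H^{\ot r}\big)=n^{r-1}\dim(hH)\qquad\text{for all }h\in H.
\end{equation}

\subsection{The center and its induced objects}\label{sect:center}

Take $\C=\rep(H)$. The center $Z(\C)$ is the category of Yetter--Drinfeld modules, or of modules over the Drinfeld double $D(H)$. The following is the semisimple case of the transfer principle of~\cite[Corollary 4.1]{np}.

\begin{proposition}\label{prop:transfer}
If $Z(\C)$ is semisimple, then so is the dual $\C^\ast_\M$ with respect to any indecomposable exact module category $\M$.
\end{proposition}

\begin{proof}
There is a surjective tensor functor $Z(\C)\to\C^\ast_\M$, and such functors preserve projectives~\cite{eo}, \cite[Lemma 3.2]{np}. So the unit of $\C^\ast_\M$ is projective.
\end{proof}

For $\M=Vect$ the dual is $\rep(H^\ast)$, up to reversal of the tensor product. The left adjoint $I$ of the functor $Z(\C)\to\rep(H^\ast)$ sends a grouplike $a\in H$ to the regular $H$-module with coaction
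\[
\rho_a(h)=h_2\ot h_3\,a\,S^{-1}(h_1).
\]

\begin{lemma}\label{lem:mor}
Let $a,b\in H$ be grouplike, and suppose $y_2\ot y_1=y_1\ot a^{-1}S^2(y_2)b$. Then $h\mapsto hy$ is a morphism $I(a)\to I(b)$ in $Z(\C)$.
\end{lemma}

\begin{proof}
Apply $\Delta$ to the first factor of the hypothesis to find
\[
\rho_b(y)=y_1\ot y_2\,b\,S^{-1}\big(a^{-1}S^2(y_3)b\big)=y_1\ot y_2S(y_3)a=y\ot a .
\]
It follows that $\rho_b(hy)=h_2y\ot h_3aS^{-1}(h_1)$.
\end{proof}

By~\eqref{eq:rad}, the integral of a semisimple $H$ is a morphism $I(1)\to I(g)$. It factors as
\begin{equation}\label{eq:unit}
I(1)\overset{\varepsilon}\longrightarrow\1\overset{\Lambda}\longrightarrow I(g).
\end{equation}
When $g=1$ it is an idempotent, which exhibits the unit as a summand of $I(1)$.

\subsection{The Brauer construction}

Let $C$ be a group of order $p$, and let $\nu\in kC$ be the sum of its elements. For a $kC$-module $Y$ we put
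\[
T(Y)=Y^C/\nu Y .
\]
This functor is additive. If $Y$ has a basis permuted by $C$, then the fixed basis vectors give a basis of $T(Y)$.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be cyclic of order $q=p^a>1$, and let $C$ be its subgroup of order $p$. If $Y$ is a direct summand of a finite-dimensional permutation $k\Gamma$-module, then $\dim Y\equiv\dim T(Y)\pmod q$.
\end{lemma}

\begin{proof}
Transitive permutation modules for a $p$-group are indecomposable. So $Y$ has a basis permuted by $\Gamma$, by the Krull--Schmidt theorem. Every nontrivial subgroup of $\Gamma$ contains $C$. Hence a basis vector which is not fixed by $C$ lies in an orbit of size $q$.
\end{proof}

Now let $A$ be a finite-dimensional algebra, and let $C$ permute the factors of $A^{\ot p}$ cyclically.

\begin{lemma}\label{lem:flat}
For each $C$-invariant $x\in A^{\ot p}$ there is a unique $x^\flat\in A$ with
\[
\Phi(x^\flat)^p=\Phi^{\ot p}(x)\qquad\text{for all }\Phi\in A^\ast .
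\]
If $x$ is idempotent, then $\dim T(xA^{\ot p})=\dim(x^\flat A)$.
\end{lemma}

\begin{proof}
The subspace $\nu A^{\ot p}$ is an ideal in the ring of invariants, so $T(A^{\ot p})$ is an algebra. If $\{a_i\}$ is a basis of $A$, then the classes $[a_i^{\ot p}]$ form a basis of $T(A^{\ot p})$, and $[(\sum c_ia_i)^{\ot p}]=\sum c_i^p[a_i^{\ot p}]$. Thus $a\mapsto[a^{\ot p}]$ is a $p$-semilinear ring isomorphism $A\to T(A^{\ot p})$.

Let $x^\flat$ be the preimage of $[x]$. The functional $\Phi^{\ot p}$ is $C$-invariant, and so vanishes on $\nu A^{\ot p}$. This gives the stated formula, which clearly determines $x^\flat$. If $x$ is idempotent, then multiplication by $x$ is a $C$-linear projection. Therefore $T(xA^{\ot p})=[x]\,T(A^{\ot p})$, and this corresponds to $x^\flat A$.
\end{proof}

\section{Unimodularity via the Frobenius map}\label{sect:unimod}

We show that, for self-conjugate $p$, the morphism~\eqref{eq:unit} can be reversed. We state the main step for an arbitrary Hopf algebra, as we need this generality when $p=2$.

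\begin{proposition}\label{prop:reverse}
Let $H$ be any finite-dimensional Hopf algebra, let $g\in H$ be grouplike, and put $s(h)=S^2(h)g$. Suppose that
\begin{enumerate}
\item[(a)] $s^N=\id$, where $p$ is self-conjugate modulo $N$, and
\item[(b)] there is $x\in H$ with $\varepsilon(x)=1$ and $x_2\ot x_1=x_1\ot s(x_2)$.
\end{enumerate}
Then $g=1$.
\end{proposition}

\begin{proof}
The map $s$ is a coalgebra automorphism, so its transpose $\sigma$ is an algebra automorphism of $B=H^\ast$. Condition (b) says that
\begin{equation}\label{eq:twisted}
x(\psi\phi)=x(\phi\,\sigma\psi)\qquad\text{for all }\phi,\psi\in B .
\end{equation}
Taking $\phi=1$ gives $x\circ\sigma=x$.

Form the skew group algebra $R=B\rtimes\langle z\rangle$, where $z^N=1$ and $z\phi z^{-1}=\sigma\phi$. Define a functional $f$ on $R$ by $f(\phi z)=x(\phi)$, and $f(\phi z^i)=0$ for $i\not\equiv1\pmod N$. Then $f$ is a trace. Indeed, by~\eqref{eq:twisted} and $\sigma$-invariance,
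\[
f(\psi z^{1-i}\cdot\phi z^i)=x(\psi\,\sigma^{1-i}\phi)=x(\sigma^{1-i}\phi\cdot\sigma\psi)=x(\phi\,\sigma^i\psi)=f(\phi z^i\cdot\psi z^{1-i}).
\]

Choose a power $q$ of $p$ with $q\equiv-1\pmod N$. The $p$-th power map induces an additive, $p$-semilinear endomorphism of $R/[R,R]$. So
\[
f'(r)=f(r^q)^{1/q}
\]
is again a linear trace on $R$. We have $f'(z^{-1})=f(z)^{1/q}=\varepsilon(x)^{1/q}=1$.

Define $y\in H$ by $y(\phi)=f'(\phi z^{-1})$. Then $\varepsilon(y)=1$, and the trace property gives
\[
y(\psi\phi)=f'(\phi z^{-1}\psi)=y(\phi\,\sigma^{-1}\psi).
\]
Equivalently,
\begin{equation}\label{eq:y}
y_2\ot y_1=y_1\ot S^{-2}(y_2)g^{-1}.
\end{equation}
Apply the map $u\ot v\mapsto S(v)u$ to both sides. The left side becomes $S(y_1)y_2=1$, and the right side becomes $gS^{-1}(y_2)y_1=g$.
\end{proof}

\begin{remark}
For semisimple $H$ and $x=\Lambda$ we have $S^{-2}(h)g^{-1}=g^{-1}S^2(h)$, by (F1). So~\eqref{eq:y} and Lemma~\ref{lem:mor} say that $y$ is a morphism $I(g)\to I(1)$. The composite $\1\to I(g)\to I(1)\to\1$ is $\varepsilon(\Lambda y)=1$.
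\end{remark}

\begin{theorem}\label{thm:unimod}
Suppose that $H$ is semisimple and that $p$ or $n$ is odd. Let $M$ be the order of the distinguished grouplike $g$. If $p$ is self-conjugate modulo $M^\ast$, and in particular if it is self-conjugate modulo $n^\ast$, then $H^\ast$ is unimodular and $S^4=\id$.
\end{theorem}

\begin{proof}
By (F2), $M$ is prime to $p$ and $M^\ast$ divides $n^\ast$. Put $s(h)=S^2(h)g$. Since $S^2(g)=g$ we have $s^M=S^{2M}$, and $s^{2M}=S^{4M}=\id$ by (F1). It suffices to show that $g=1$.

If $p$ is odd, then $p$ is self-conjugate modulo $2M$. So Proposition~\ref{prop:reverse} applies with $x=\Lambda$ and $N=2M$.

Suppose now that $p=2$, so that $n$ and $M$ are odd. Let a group $C$ of order $2$ act on $H$ through the Hopf automorphism $S^{2M}$. Every $kC$-module is the sum of a trivial module and a free module, and the free modules form a tensor ideal. Hence the natural map $T(V)\ot T(W)\to T(V\ot W)$ is an isomorphism, compatible with the flip. It follows that $T(H)$ is a Hopf algebra, with structure maps induced by those of $H$.

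The elements $\Lambda$ and $g$ are $C$-invariant. Their classes in $T(H)$ satisfy~\eqref{eq:rad}, and the map induced by $s$ on $T(H)$ has $M$-th power equal to the identity. By Proposition~\ref{prop:reverse}, with $N=M$, the class of $g$ in $T(H)$ is $1$.

Assume $M>1$, and let $e\in k\langle g\rangle$ be the idempotent of a nontrivial character. Then $[e]=0$ in $T(H)$, so $T(eH)=[e]\,T(H)=0$. This means that $eH$ is a free $kC$-module, and so has even dimension. But $\dim eH=n/M$ by (F2), which is odd. Hence $M=1$.
\end{proof}

\section{Semisimplicity under duality}\label{sect:dual}

In this section $H$ is semisimple and $H^\ast$ is unimodular. By (F1) we have $\tau^2=\id$, and~\eqref{eq:rad} reads
\begin{equation}\label{eq:trace}
\Lambda(\psi\phi)=\Lambda(\phi\,\tau\psi)\qquad\text{for all }\phi,\psi\in H^\ast .
\end{equation}

\subsection{Cyclic powers of the integral}

Assume that $p$ is odd. For odd $r$ and $h\in H$ we put
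\[
\Delta_r(h)=(\id\ot\tau\ot\tau^2\ot\dots\ot\tau^{r-1})\,\Delta^{(r)}(h).
\]
Thus $\Delta_r\colon H\to H^{\ot r}$ is an algebra map, and as a functional
\begin{equation}\label{eq:functional}
\Delta_r(h)(\phi_0\ot\dots\ot\phi_{r-1})=h\big(\phi_0\cdot\tau\phi_1\cdots\tau^{r-1}\phi_{r-1}\big).
\end{equation}
Since $\Delta_r$ differs from $\Delta^{(r)}$ by an algebra automorphism of $H^{\ot r}$, formula~\eqref{eq:rank} holds for $\Delta_r$ as well.

\begin{lemma}\label{lem:cyclic}
For odd $r$, the idempotent $\Delta_r(\Lambda)$ is invariant under cyclic permutation of the tensor factors.
\end{lemma}

\begin{proof}
By~\eqref{eq:trace}, and then by $\tau$-invariance of $\Lambda$,
\begin{align*}
\Lambda\big(\phi_0\cdot\tau\phi_1\cdots\tau^{r-1}\phi_{r-1}\big)&=\Lambda\big(\tau\phi_1\cdots\tau^{r-1}\phi_{r-1}\cdot\tau\phi_0\big)\\
&=\Lambda\big(\phi_1\cdots\tau^{r-2}\phi_{r-1}\cdot\phi_0\big).
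\end{align*}
As $r$ is odd, the last factor is $\tau^{r-1}\phi_0$. Now apply~\eqref{eq:functional}.
\end{proof}

We may therefore define $\Lambda'=\Delta_p(\Lambda)^\flat\in H$, using Lemma~\ref{lem:flat} with $A=H$. Explicitly,
\begin{equation}\label{eq:prime}
\phi(\Lambda')^p=\Lambda\big(\phi\cdot\tau\phi\cdots\tau^{p-1}\phi\big)\qquad\text{for all }\phi\in H^\ast .
\end{equation}
For the algebra of functions on a finite group, $\Lambda$ is the characteristic function of the identity and $\Lambda'$ is that of the solutions to $x^p=1$. The next proposition thus generalizes the fact that a group of order prime to $p$ has no element of order $p$.

\begin{lemma}\label{lem:descent}
Let $q=pr$ with $r$ odd, and identify $H^{\ot q}$ with $A^{\ot p}$, for $A=H^{\ot r}$. Then $\Delta_q(\Lambda)^\flat=\Delta_r(\Lambda')$.
\end{lemma}

\begin{proof}
It suffices to evaluate both sides on a pure tensor $\Phi=\phi_0\ot\dots\ot\phi_{r-1}$. Put $\phi=\phi_0\cdot\tau\phi_1\cdots\tau^{r-1}\phi_{r-1}$. Since $\tau^r=\tau$, formulas~\eqref{eq:functional} and~\eqref{eq:prime} give
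\[
\Phi^{\ot p}\big(\Delta_q(\Lambda)\big)=\Lambda\big(\phi\cdot\tau^r\phi\cdots\tau^{(p-1)r}\phi\big)=\phi(\Lambda')^p=\Phi\big(\Delta_r(\Lambda')\big)^p .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fixed}
If $p$ is odd and $p\nmid n$, then $\Lambda'=\Lambda$.
\end{proposition}

\begin{proof}
Take $q=p^a>n$ and $r=q/p$. The cyclic group $\Gamma$ of order $q$ acts on $H^{\ot q}$ by permuting the factors, and this is a permutation module. By Lemma~\ref{lem:cyclic}, the right ideal
\[
Y=\Delta_q(\Lambda)H^{\ot q}
\]
is a $k\Gamma$-module summand. Its dimension is $n^{q-1}$, by~\eqref{eq:rank}.

The subgroup of order $p$ in $\Gamma$ permutes the $p$ factors of $(H^{\ot r})^{\ot p}$ cyclically. So Lemmas~\ref{lem:flat} and~\ref{lem:descent}, together with~\eqref{eq:rank}, give
\[
\dim T(Y)=\dim\big(\Delta_r(\Lambda')H^{\ot r}\big)=n^{r-1}d,\qquad\text{where }d=\dim(\Lambda'H).
\]
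By Lemma~\ref{lem:count} we have $n^{q-1}\equiv n^{r-1}d\pmod q$. Since $p\nmid n$, Euler's theorem gives $n^{q-r}\equiv1\pmod q$. Hence $d\equiv1\pmod q$. As $0\leq d\leq n<q$, we conclude that $d=1$.

Taking $\phi=\varepsilon$ in~\eqref{eq:prime} shows that $\varepsilon(\Lambda')=1$. So for each $h\in H$ the element $\Lambda'h$ is a multiple of $\Lambda'$, and applying $\varepsilon$ shows that the scalar is $\varepsilon(h)$. Thus $\Lambda'$ is a right integral with $\varepsilon(\Lambda')=1$.
\end{proof}

\subsection{Descent from the center}

\begin{theorem}\label{thm:dual}
Suppose that $H$ is semisimple and $H^\ast$ is unimodular, and put $\C=\rep(H)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $p\nmid n$;
\item[(ii)] $Z(\C)$ is semisimple;
\item[(iii)] $\C^\ast_\M$ is semisimple for every indecomposable exact $\C$-module category $\M$;
\item[(iv)] $H^\ast$ is semisimple.
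\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\lambda\in H^\ast$ be a nonzero integral. We claim that $\lambda(1)\neq0$. If $p=2$, then $\tau$ is unipotent, so $\Tr(S^2)=n\neq0$ and the claim follows from (F3).

Suppose that $p$ is odd. The automorphism $\tau$ preserves the line of integrals, so $\tau\lambda=\pm\lambda$. Also $\lambda^p=\lambda(1)^{p-1}\lambda$. By Proposition~\ref{prop:fixed} and~\eqref{eq:prime},
\[
\lambda(\Lambda)^p=\lambda(\Lambda')^p=\pm\Lambda(\lambda^p)=\pm\lambda(1)^{p-1}\lambda(\Lambda).
\]
Since $\lambda(\Lambda)\neq0$, the claim follows.

Now $\lambda\ot\Lambda$ is an integral in $D(H)$~\cite{rad93}, and its counit is $\lambda(1)\varepsilon(\Lambda)\neq0$. This gives (ii). Proposition~\ref{prop:transfer} shows that (ii) implies (iii). We obtain (iv) from (iii) by taking $\M=Vect$, and (iv) implies (i) by (F3).
\end{proof}

\section{Kaplansky's fifth conjecture}\label{sect:kap}

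\subsection{Odd dimension}

When $p\mid n$ the dual cannot be semisimple, so (F4) is not available. In odd dimension we can instead rotate a tensor power whose length is a power of $2$.

\begin{proposition}\label{prop:odd}
Suppose that $p$ and $n$ are odd, that $H$ is semisimple, and that $H^\ast$ is unimodular. Then $S^2=\id$.
\end{proposition}

\begin{proof}
We have $\tau^2=\id$. Let $n_\pm$ be the dimensions of the eigenspaces of $\tau$ on $H$, and put $t=n_+-n_-$. This is an odd integer, and we must show that $t=n$.

Take $q=2^a>1$, and consider the algebra automorphism
\[
c(h^1\ot h^2\ot\dots\ot h^q)=h^2\ot\dots\ot h^q\ot\tau(h^1)
\]
of $H^{\ot q}$. Applying $\Delta^{(q-1)}\ot\tau$ to~\eqref{eq:rad}, with $g=1$, shows that $c$ fixes $\Delta^{(q)}(\Lambda)$. So $c$ preserves $Y=\Delta^{(q)}(\Lambda)H^{\ot q}$, and $c^q=\tau^{\ot q}$.

By~\eqref{eq:free}, the map $x\mapsto\Delta^{(q)}(\Lambda)(1\ot x)$ is an isomorphism $H^{\ot(q-1)}\to Y$. It intertwines $\tau^{\ot(q-1)}$ with $\tau^{\ot q}$. Hence the subspace $Y_-\subset Y$ on which $c^q=-1$ has dimension
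\[
\dim Y_-=\tfrac12\big(n^{q-1}-t^{q-1}\big).
\]

The Hopf algebra $H$ is defined over a finitely generated subfield $F\subset k$, and then so are $\Lambda$, $Y_-$ and $c$. All eigenvalues of $c$ on $Y_-$ are primitive $2q$-th roots of unity. Each of them has degree $D_q=[F(\zeta_{2q}):F]$ over $F$, so $D_q$ divides $\dim Y_-$.

The number $D_q$ divides $\varphi(2q)=q$. It tends to infinity with $q$, because a finitely generated field contains only finitely many roots of unity. Since $n$ and $t$ are odd, $n^q\equiv t^q\equiv1\pmod q$. Multiplying the congruence $n^{q-1}\equiv t^{q-1}\pmod{D_q}$ by $nt$ now gives $t\equiv n\pmod{D_q}$. Letting $q$ grow, we find $t=n$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $H$ be a semisimple Hopf algebra of dimension $n$ in characteristic $p$, where $n$ is odd or prime to $p$. Suppose that $H^\ast$ is unimodular, or that $p$ is self-conjugate modulo $n^\ast$. Then $S^2=\id$. If $p\nmid n$, then $H^\ast$ and $D(H)$ are semisimple as well.
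\end{theorem}

\begin{proof}
The hypothesis on $n$ implies that $p$ or $n$ is odd. So $H^\ast$ is unimodular in either case, by Theorem~\ref{thm:unimod}. If $p\nmid n$, apply Theorem~\ref{thm:dual} and (F4). If $p\mid n$, then $n$ is odd by hypothesis, hence so is $p$, and Proposition~\ref{prop:odd} applies.
\end{proof}

\subsection{The remaining cases}

By Theorems~\ref{thm:unimod} and~\ref{thm:main}, a counterexample to Conjecture~\ref{conj:kap} must be of one of two kinds. Either its dimension is divisible by both $2$ and $p$, or its distinguished grouplike has order $M>1$ and $p$ is not self-conjugate modulo $M^\ast$. A counterexample to Conjecture~\ref{conj:dual} must be of the second kind.

We have not been able to exclude either possibility. For the second, the difficulty lies in Lemma~\ref{lem:cyclic}. When $g\neq1$ the natural twisting of $\Delta^{(r)}(\Lambda)$ is by powers of $h\mapsto S^2(h)g$, which is not an algebra map. The resulting tensor need not be idempotent, and so Lemma~\ref{lem:count} no longer applies to its image.

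\end{document}
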